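\documentclass[twoside,12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Rbar}{{\overline R}}
\newcommand{\Ibar}{{\overline I}}
\newcommand{\cO}{{\mathcal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{proposition-definition}[theorem]{Proposition-Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Residual Intersections and One Linear Power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $I$ is an ideal of analytic spread $\ell$ in a polynomial ring $S$,
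generated in one degree, and $J$ is generated by $\ell-1$ general forms of
that degree in $I$, then the powers of $I$ modulo $J:I$ stabilize up to
shift. Eisenbud, Huneke and Ulrich proved, under a reducedness hypothesis,
that the stable power is a self-dual Ulrich module over $S/(J:I^\infty)$
when all high powers of $I$ are linearly presented.

We give a short, direct proof of their theorem. It uses only one linearly
presented power, and it shows that the reducedness hypothesis can be omitted
in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be an infinite field, and let $I$ be a nonzero ideal of
$S=k[x_1,\dots,x_d]$ generated by forms of degree $\delta\geq 1$. Write $\ell$
for its analytic spread. Choose $\ell-1$ general forms in $I_\delta$, let $J$
be the ideal they generate, and put $R=S/(J:I)$. One calls $J:I$ an
\emph{$(\ell-1)$-residual intersection} of $I$ when its codimension is at
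least $\ell-1$.

Even in that case $R$ need not be Cohen-Macaulay. Eisenbud, Huneke and Ulrich
\cite[Theorem 2.1]{EHU} discovered that $I^\rho R$ is nevertheless a self-dual
maximal Cohen-Macaulay module for $\rho\gg0$, provided that $R$ is reduced
away from $V(I)$ and all high powers of $I$ are linearly presented. We give a
simpler proof of all parts of their result, under weaker hypotheses. The full
statement is Theorem~\ref{main}. Combined with Bertini's Theorem, it yields:

\begin{theorem}\label{intro}
Suppose that $I^n$ is linearly presented for some $n\geq 1$. For $\rho\gg0$
the module $I^\rho R(\rho\delta)$ is isomorphic to the normalization of
$S/(J:I^\infty)$, which is a polynomial ring in $d-\ell+1$ variables over a
finite product of fields. This module has a linear resolution over $S$. If
$J:I$ is an $(\ell-1)$-residual intersection, then it is a maximal
Cohen-Macaulay $R$-module and is $\omega_R$-self-dual.
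\end{theorem}

We keep the starting point of \cite{EHU}: the stable power is a graded ring
$T$, obtained by adjoining the fractions $f/a$, where $f$ runs over $I_\delta$
and $a\in I_\delta$ is one more general form, and $B=T_0$ is a product of
fields. The proof in \cite{EHU} then carries linear presentation from the
powers of $I$ to $T$, in three steps. It identifies $T$ with
$(I^\rho/JI^{\rho-1})(\rho\delta)$ by means of the Artin-Rees Lemma and
superficial sequences. It shows by induction on the number of generators of
$J$ that this quotient is linearly presented. Finally it compares minimal
resolutions over $S$ and over $K\otimes_kS$, for each factor $K$ of $B$.

Here one computation replaces these three steps. The ring $C=\Sym_B(T_1)$
agrees with $T$ in degrees $0$ and $1$, so linear presentation lets us lift
the map $I^n\to T$, $g\mapsto g/a^n$, to $C$. Evaluating the lift on $a^nf$ in
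two ways shows that $C$ and $T$ agree after inverting $a$. Since $a$ is a
nonzerodivisor on $C$, they are equal. The dimension of $T$, obtained in
\cite{EHU} from filter regular sequences and a quoted nonvanishing theorem, we
read off from the fibers of the rational map defined by $I_\delta$.

The principle behind the computation is not new. Linear syzygies confine a
fiber of a rational map to a linear space that coincides with the fiber off
the base locus. See Hulek, Katz and Schreyer \cite[Section 1]{HKS}, Vermeire
\cite[Proposition 2.8]{V}, who isolated the role of the Koszul relations, and
Eisenbud and Ulrich \cite[Propositions 2.2 and 3.1]{EU}, who also relate the
fibers to the analytic spread. Our contribution is to apply this principle
over $B$, where it determines $T$ directly.

Sections~\ref{S ring} and~\ref{S main} contain the whole proof of
\cite[Theorem 2.1]{EHU}, and use no result of that paper. In
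Section~\ref{S hyp} we remove the reducedness hypothesis and give an ideal
whose only linearly presented power is the first.

\section{The stable power as a ring}\label{S ring}

We keep the notation $k,S,I,\delta$. Let $F=k[I_\delta]\subset S$, graded by
$F_\rho=(I^\rho)_{\rho\delta}$, so that $\ell=\dim F$. Set $X=\Proj F$ and
$t=d-\ell+1$. The forms in $I_\delta$ define a dominant morphism
$$
\phi:\Spec S\setminus V(I)\longrightarrow X .
$$
For a dominant morphism $U\to X$ of integral schemes of finite type over a
field, the fibers over some dense open set $X^\circ\subset X$ are nonempty and
of pure dimension $\dim U-\dim X$ (Chevalley's theorem on fiber dimension; see
\cite[Exercise II.3.22]{H}). For $\phi$ this dimension is $t$.

We have $\dim(X\setminus X^\circ)<\dim X=\ell-1$. Hence general forms
$a_1,\dots,a_{\ell-1}\in F_1=I_\delta$ cut out on $X$ a scheme $\Gamma$ that
is finite, nonempty and contained in $X^\circ$, and a further general form
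$a\in I_\delta$ vanishes nowhere on $\Gamma$. These are the only properties of
the general choice that we use before Section~\ref{S hyp}. Set
$$
J=(a_1,\dots,a_{\ell-1}),\quad R=S/(J:I),\quad \Rbar=S/(J:I^\infty),\quad
\Ibar=I\Rbar .
$$
We work in the graded ring $A=(S/J)[1/a]$. Let $B\subset A_0$ be the
$k$-algebra generated by the fractions $f/a$ with $f\in I_\delta$, and let
$T\subset A$ be the $S$-algebra generated by $B$. Thus
$T=\bigoplus_{i\geq0}S_iB$ and $T_0=B$.

The following elementary facts correspond to
\cite[Proposition-Definition 1.1]{EHU} and to the dimension count in the proof
of \cite[Theorem 2.1]{EHU}.

\begin{proposition-definition}\label{setup}
With this notation:
\begin{enumerate}
\item $\Spec A=\Spec R\setminus V(I)$, and $\Rbar$ is the image of $S$ in $A$.
Thus $T$ is the blowup $\Rbar[a^{-1}\Ibar]$.
\item $B$ is finite over $k$. For $\rho\gg0$ we have $T=a^{-\rho}\Ibar^\rho$,
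and the maps
$$
I^\rho R(\rho\delta)\longrightarrow \Ibar^\rho(\rho\delta)
\xrightarrow{\ a^{-\rho}\ } T
$$
are isomorphisms of graded $R$-modules.
\item $\Rbar$ and $T$ are nonzero and equidimensional of dimension $t$.
\end{enumerate}
We write $M$ for the module $I^\rho R(\rho\delta)$ with $\rho\gg0$.
\end{proposition-definition}

\begin{proof}
The forms $a_1,\dots,a_{\ell-1},a$ have no common zero on $X$, so there is an
$r$ such that $F_{\rho+1}=aF_\rho+\sum_i a_iF_\rho$ for all $\rho\geq r$.
Therefore
\begin{equation}\tag{$*$}
F_\rho \text{ and } a^{\rho-r}F_r \text{ have the same image in } S/J
\text{ for all } \rho\geq r .
\end{equation}

\noindent{\bf (1)} By $(*)$ we have $a^\rho\in I^\rho\subset J+(a^{\rho-r})$.
Hence $J:I^\infty$ equals $J:a^\infty$, the kernel of $S\to A$. For the same
reason $\Spec R\setminus V(I)=\Spec R[1/a]$, and $R[1/a]=A$ because
$a(J:I)\subset J$.

\smallbreak
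\noindent{\bf (2)} The ring $B$ is the increasing union of the subspaces
$a^{-\rho}F_\rho$ of $A$. By $(*)$, for $\rho\geq r$ we get
$B=a^{-\rho}F_\rho$, and so $T=a^{-\rho}\Ibar^\rho$. Thus both maps are
surjective. The kernel of their composite lies in
$a^{\rho-r}R\cap(0:_Ra^\infty)$, which is zero as soon as
$0:_Ra^{\rho-r}=0:_Ra^\infty$.

\smallbreak
\noindent{\bf (3)} The scheme $\Spec A=\phi^{-1}(\Gamma)$ is nonempty and of
pure dimension $t$ by the choice of $\Gamma$. Since
$\Rbar\subset T\subset\Rbar[1/a]=A$, it is a dense open subset of both
$\Spec\Rbar$ and $\Spec T$, and these are of finite type over $k$.
\end{proof}

\section{Ideals with a linearly presented power}\label{S main}

Let $D$ be a standard graded $k$-algebra of dimension $t$, and let
$P=k[z_1,\dots,z_t]\subset D$ be a Noether normalization generated by linear
forms. The canonical module of $D$ is $\omega_D=\Hom_P(D,P(-t))$. A graded
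$D$-module $N$ is \emph{$\omega_D$-self-dual} if $\Hom_D(N,\omega_D)\cong N$
up to shift. It is an \emph{Ulrich module} if it is maximal Cohen-Macaulay and
its minimal number of generators equals its multiplicity. To say that $I^n$ is
\emph{linearly presented} means that the $S$-module $I^n(n\delta)$ has
generators in degree $0$ and relations in degree $1$.

\begin{theorem}\label{main}
In the setting of Section~\ref{S ring}, suppose that $I^n$ is linearly
presented for some $n\geq1$. Suppose also that $R$ is reduced away from
$V(I)$, or merely that $B$ is reduced. Then:
\begin{enumerate}
\item $\Rbar$ is equidimensional of dimension $d-\ell+1$. Over $\Rbar$ the
module $M$ is maximal Cohen-Macaulay, Ulrich and $\omega_{\Rbar}$-self-dual.
Over $S$ it has a linear resolution.

\item The rings $R$ and $\Rbar$ have the same dimension exactly when
$\codim(J:I)\geq\ell-1$. When they do, $M$ is maximal Cohen-Macaulay, Ulrich
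and $\omega_R$-self-dual over $R$.

\item There are isomorphisms of graded $R$-modules
$\End_R(M)\cong M\cong\Ibar^\rho(\rho\delta)$ for $\rho\gg0$, and of graded
rings $\End_R(M)\cong T=\Rbar[a^{-1}\Ibar]$. The ring $T$ is regular and is
the normalization of $\Rbar$. The conductor is
$a^\rho\Rbar:_{\Rbar}\Ibar^\rho$ for $\rho\gg0$.
\end{enumerate}
\end{theorem}

\begin{remark}
By Proposition-Definition~\ref{setup}(1), if $R$ is reduced away from $V(I)$
then $A$ is reduced, and hence so is its subring $B$. Theorem~\ref{main}
contains \cite[Theorem 2.1]{EHU}, where $M$ is called $M(IR)$ and $T$ is
called $\tilde R$.
\end{remark}

Linear presentation is used only in the next result.

\begin{proposition}\label{key}
If $B$ is reduced and $I^n$ is linearly presented for some $n\geq1$, then the
natural map $\pi:\Sym_B(T_1)\to T$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $C=\Sym_B(T_1)$. The map $S_1\to T_1=C_1$ extends to a $k$-algebra map
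$\iota:S\to C$, and $C$ is generated by $\iota(S)$ and $C_0=B$. The map $\pi$
is a surjection of graded $S$-algebras, and is the identity in degrees $0$
and $1$.

Since $I^n(n\delta)$ has its generators and relations in those two degrees,
the $S$-linear map $I^n(n\delta)\to T$ given by $g\mapsto g/a^n$ lifts to a
homogeneous $S$-linear map $\theta:I^n(n\delta)\to C$. For $f\in I_\delta$
write $b_f=f/a\in B$. Then $\theta(a^n)=1$ and $\theta(a^{n-1}f)=b_f$, so
\begin{equation}\tag{$**$}
\iota(f)=\iota(f)\,\theta(a^n)=\theta(a^nf)
=\iota(a)\,\theta(a^{n-1}f)=\iota(a)\,b_f .
\end{equation}
For $f=a_i$ we have $b_f=0$, so $(**)$ gives $\iota(J)=0$. Hence $\iota$
induces a ring map $\sigma:A\to C[1/\iota(a)]$, and $(**)$ shows that
$\sigma(b_f)=b_f$ for all $f\in I_\delta$. The composite
$$
C\xrightarrow{\ \pi\ }T\subset A\xrightarrow{\ \sigma\ }C[1/\iota(a)]
$$
agrees with the localization map on $\iota(S)$ and on the $b_f$, so it is the
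localization map. To see that $\pi$ is injective, it now suffices to show that
$\iota(a)$ is a nonzerodivisor on $C$.

Being reduced and finite over $k$, the ring $B$ is the product of the fields
$eB$, where $e$ runs over its primitive idempotents. Thus $C$ is the product
of the domains $eC=\Sym_{eB}(eT_1)$. Each $e\,\iota(a)$ is nonzero, because
its image in $A$ is $ea$ and $a$ is a unit there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Proposition-Definition~\ref{setup} throughout, and identify $M$ with
$T$. By Proposition~\ref{key}, $T$ is the product of the polynomial rings
$eT=\Sym_{eB}(eT_1)$ over the fields $eB$. Each has $t$ variables, since $T$
is equidimensional of dimension $t$.

\smallbreak
\noindent{\bf (3)} Take $\rho\gg0$, so that
$a^\rho T=\Ibar^\rho\subset\Rbar$. For $\psi\in\End_R(T)$ and $y\in T$ we have
$a^\rho\psi(y)=\psi(a^\rho y)=a^\rho y\,\psi(1)$. Thus $\psi$ is
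multiplication by $\psi(1)$, and $\End_R(T)\cong T$ as graded $R$-algebras.
The ring $T$ is regular, finite over $\Rbar$ and contained in the total ring
of quotients of $\Rbar$, so it is the normalization. The formula for the
conductor $\Rbar:_{\Rbar}T$ follows from $T=a^{-\rho}\Ibar^\rho$.

\smallbreak
\noindent{\bf (1) and (2)} We already know that $\Rbar$ is equidimensional,
and
$$
d-\ell+1=\dim\Rbar\leq\dim R=d-\codim(J:I).
$$
This gives the first assertion of each part.

Now let $D$ be $\Rbar$, or let $D$ be $R$ if $\dim R=t$. Choose
$P=k[z_1,\dots,z_t]\subset D$ as above. Each $eT$ is finite over $P$, so the
images of the $z_i$ span the $t$-dimensional $eB$-vector space $eT_1$, and
hence are a basis of it. Therefore
$$
T=B\otimes_kP=B[z_1,\dots,z_t].
$$
In particular $T$ is $P$-free, so it is a maximal Cohen-Macaulay $D$-module.
Its multiplicity and its minimal number of generators over $D$ both equal
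$\dim_kB$, so it is Ulrich. Since $B$ is a product of fields,
$\Hom_k(B,k)\cong B$ as $B$-modules, and we obtain $T$-linear isomorphisms
$$
\Hom_D(T,\omega_D)\cong\Hom_P(T,P(-t))\cong\Hom_k(B,k)\otimes_kP(-t)
\cong T(-t).
$$

Finally, $eT$ is the quotient of $eB\otimes_kS$ by independent linear forms.
Their Koszul complex is a linear $S$-free resolution of $eT$, because
$eB\otimes_kS$ is $S$-free on generators of degree $0$.
\end{proof}

\section{The role of the hypotheses}\label{S hyp}

In \cite{EHU} the reducedness of $R$ away from $V(I)$ is deduced, in
characteristic $0$, from Bertini's Theorem for the linear system $I_\delta$.
That form of the theorem fails in positive characteristic. The reducedness of
$B$ involves only hyperplane sections of $X$, for which the characteristic
does not matter.

\begin{proposition}\label{reduced}
For general $a_1,\dots,a_{\ell-1}$ the ring $B$ is reduced, and
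$\dim_kB=\deg X$.
\end{proposition}

\begin{proof}
The ring $\overline k\otimes_kF\subset\overline k\otimes_kS$ is a domain, so
$X$ is geometrically reduced. Over any infinite field, a general linear
section of a geometrically reduced subscheme of projective space is reduced
\cite[Corollaire 6.11]{J}. Hence $\cO(\Gamma)$ is a product of fields, of
total dimension $\deg X$ over $k$. It is generated by the functions $f/a$ with
$f\in F_1$, so the image of $\phi^*:\cO(\Gamma)\to A$ is $B$. This map is
injective, because $\phi$ has a nonempty fiber over each point of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro}]
By Proposition~\ref{reduced} we may apply Theorem~\ref{main}. The description
$T=B[z_1,\dots,z_t]$ was obtained in its proof.
\end{proof}

For the minors of a generic two-rowed matrix in characteristic $0$, a
decomposition into linear primes is given in \cite[Theorem 0.2]{EHU}. After
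saturation there is one in general:

\begin{corollary}
Suppose that $k$ is algebraically closed and that some power of $I$ is
linearly presented. For general $J$, the ideal $J:I^\infty$ is the
intersection of $\deg X$ distinct primes $Q_i$, each generated by $\ell-1$
linear forms, and $M\cong\bigoplus_iS/Q_i$.
\end{corollary}

\begin{proof}
Here $B$ is a product of $\deg X$ copies of $k$. So $T=\prod_iS/Q_i$, with
$Q_i$ generated by $d-t=\ell-1$ linear forms, and $J:I^\infty$ is the kernel
of $S\to T$. The $Q_i$ are distinct because $\Rbar$ and $T$ both have as many
minimal primes as $A$.
\end{proof}

Our first example shows that one linearly presented power is strictly less
than the hypothesis of \cite{EHU}. The second shows that the linearity
hypothesis cannot be omitted altogether.

\begin{example}
Sturmfels \cite{St} observed that the ideal
$$
I=(xyz,\ wyz,\ wxz,\ wxy,\ vyz,\ vwx,\ uwz,\ uxy)\subset k[u,v,w,x,y,z]
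$$
has a linear resolution while its square does not. Taking for each generator
after the first the colon into the ideal of its predecessors, we find
$$
(x),\ (y),\ (z),\ (w,x),\ (y,z),\ (x,y),\ (w,z).
$$
So $I$ is linearly presented, and Theorem~\ref{intro} applies.

No $I^n$ with $n\geq2$ is linearly presented. Indeed, the monomial
$m=u^2v^nwx(yz)^{n-1}$ has degree $2n$ in $w,x,y,z$. A product of $n$
generators that divides $m$ can therefore involve only the last four, and must
contain each of $w$ and $x$ exactly once. The only possibilities are
$$
g=(vwx)(vyz)^{n-1}\quad\text{and}\quad h=(uwz)(uxy)(vyz)^{n-2}.
$$
Their least common multiple is $m$, so $u^2g=v^2h$ is a minimal relation
of $I^n$.
\end{example}

\begin{example}
Let $I$ be generated by two relatively prime forms of degree $\delta\geq2$.
Then $\ell=2$, $I=(a_1,a)$ and $B=k$. The module $M\cong R=S/(a_1)$ is cyclic
of multiplicity $\delta$. It is not an Ulrich module, and $T=R$ is not
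regular.
\end{example}

\end{document}
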